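\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title[Monodromy and holomorphy for Lê-Yomdin surfaces]{A short proof of the monodromy and holomorphy conjectures for Lê-Yomdin surfaces}
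\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal Bartolo, González Pérez, González Villa and León Cardenal proved the monodromy and holomorphy conjectures for the topological zeta functions of Lê-Yomdin surface singularities, and the holomorphy conjecture for suspensions of plane curves. Shorter proofs of the three statements are given, under the same hypotheses.

The main simplification concerns the monodromy conjecture, and it applies already to superisolated singularities. No classification of rational pencils is used. If $m$ is the multiplicity, one inequality handles every pole other than $-3/m$. When the eigenvalue attached to $-3/m$ is missing, this inequality is an equality, which forces the residue to vanish on each fiber of a ruling. The holomorphy statements follow from a single suspension formula, indexed by roots of unity.
\end{abstract}

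\maketitle
\tableofcontents

\section*{Introduction}

The monodromy conjecture relates the poles of the zeta functions of a hypersurface germ $F$ to the topology of its Milnor fibrations. In the version of Denef and Loeser~\cite{DL92}, if $s_0$ is a pole of the local topological zeta function $Z(F,s)$, then $\exp(2\pi i s_0)$ should be a monodromy eigenvalue at some point of $F^{-1}(0)$ near the origin. The sign of the exponent is immaterial, since the monodromy is defined over $\ZZ$. The case of curves is due to Loeser~\cite{Lo}; for recent work on particular classes of poles see~\cite{BSZ,Es}.

Denef's holomorphy conjecture~\cite{De} concerns the twisted functions $Z^{(\ell)}(F,s)$, $\ell>1$. It predicts that $Z^{(\ell)}(F,s)=0$ unless $\ell$ divides the order of some eigenvalue. Veys proved it for curves~\cite{V93}. Denef and Veys~\cite{DV} showed that it passes from $f$ to the suspension $z^k+f$, apart from some cases with $k=2$.

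A germ $F=F_m+F_{m+k}+\cdots\in\CC\{x,y,z\}$, written as a sum of homogeneous forms with $m\geq2$ and $k\geq1$, is a \emph{$k$-Lê-Yomdin singularity} ($k$-LYS) if $F_{m+k}$ vanishes at no singular point of the curve $C=\{F_m=0\}\subset\PP^2$. The curve $C$ is then reduced. For $k=1$ the germ is called \emph{superisolated}, and the monodromy conjecture was established in~\cite{ACLM}. The main results of Artal Bartolo, González Pérez, González Villa and León Cardenal~\cite{AGGL} are that both conjectures hold for every $k$-LYS surface, and that the holomorphy conjecture holds for every suspension of a plane curve. They are proved again here as Theorems~\ref{thm:mon}, \ref{thm:hol} and~\ref{thm:susp}. We do not discuss the motivic formulas of~\cite{AGGL}, which these theorems do not require.

The hard part is the monodromy conjecture when $U=\PP^2\setminus C$ has $\chi(U)\leq0$. The proofs in~\cite{ACLM,AGGL} go through Veys' structure theorem~\cite{V98} and the classifications of rational pencils by Kashiwara and Kizuka, and then find the eigenvalues case by case. We argue in the opposite direction, starting from a missing eigenvalue. Let $M(\lambda)$ be the total multiplicity of $\lambda$ as an eigenvalue of the singular points of $C$. Because the characteristic polynomial of a superisolated singularity is a polynomial,
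\[
\chi(U)+M(\lambda)\geq0\qquad\text{if }\lambda^m=1\neq\lambda.
\]
This settles all poles except $-3/m$. If $\lambda=\exp(-6\pi i/m)$ is not an eigenvalue of $F$, then equality holds. We construct a ruling of a resolution of $C$, and the equality gives enough information on its fibers to see that none contributes to the residue.

Besides standard facts on zeta functions and surfaces, the proofs use the formulas of A'Campo and Thom--Sebastiani, the characteristic polynomial of a $k$-LYS, an inequality of Loeser for plane curves, the Suzuki--Zaidenberg formula, and the boundedness of Teichmüller space. Each is stated where it is needed. No result of~\cite{AGGL,ACLM,DV,V98} is assumed.

Section~\ref{sec:settings} fixes the notation and collects the facts on plane curves. The suspension formula is obtained in \S\ref{sec:formula} and applied to suspensions of curves in \S\ref{sec:susp}. Section~\ref{sec:lys} describes the zeta functions and eigenvalues of a $k$-LYS, and the two conjectures are proved for these germs in \S\ref{sec:mon} and \S\ref{sec:hol}. The ideas taken from earlier papers are identified in \S\ref{sec:comp}.

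\section{Zeta functions, eigenvalues and resolutions of curves}\label{sec:settings}

\subsection{Topological zeta functions}

Let $f:(\CC^d,0)\to(\CC,0)$ be a nonzero germ and $\omega$ a nonzero holomorphic $d$-form. Take a proper modification $\pi$, with smooth source, such that
\[
\operatorname{div}(\pi^*f)=\sum N_iE_i\quad\text{and}\quad\operatorname{div}(\pi^*\omega)=\sum(\nu_i-1)E_i
\]
are supported on a simple normal crossings divisor $\bigcup E_i$. Let $E_I^\circ$ be the set of points lying on exactly the $E_i$ with $i\in I$. For $\ell\geq1$, the function
\[
Z^{(\ell)}(f,\omega,s)=\sum_{I\,:\ \ell\mid N_i\ \forall i\in I}\frac{\chi(E_I^\circ\cap\pi^{-1}(0))}{\prod_{i\in I}(\nu_i+N_is)}
\]
does not depend on $\pi$, see~\cite{DL92,DL98}. We omit $\ell$ when it is $1$, and $\omega$ when it is the standard form. One has $Z(f,0)=1$, see~\cite{DL92}. For a group $\Gamma$ of roots of unity of order $\ell$ we also write $Z^\Gamma=Z^{(\ell)}$; the groups which occur are $\gen{\lambda}$ and $\gen{\zeta,\xi}$. The symbol $[P]$ stands for $1$ if $P$ holds and for $0$ otherwise.

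Let $\EE_f$ be the set of monodromy eigenvalues on the \emph{reduced} cohomology of the Milnor fibers of $f$, at the points of $f^{-1}(0)$ near $0$.

\subsection{Clusters}

Let $d=2$ and let $\omega$ be standard. We use the minimal embedded resolution of $f$, possibly followed by blow-ups of double points of the total transform. Such a resolution is called \emph{good} if the branches of the strict transform are disjoint. Let $E_0$ be an exceptional curve with $E_0^2=-\kappa$ and with neighbors $E_1,\dots,E_v$ in the total transform. The number $v$ is its \emph{valence}, and $E_0$ is a \emph{rupture curve} if $v\geq3$. For $a_i=\nu_i+N_is$, the projection and adjunction formulas give
\begin{equation}\label{eq:rel}
\sum_{j=1}^vN_j=\kappa N_0,\qquad\sum_{j=1}^v(1-a_j)=2-\kappa a_0.
\end{equation}

\begin{defn}
Let $n>1$ be an integer which does not divide $N_i$ for any branch $E_i$ of the strict transform. An \emph{$n$-cluster} is a connected component $T$ of $\bigcup_{n\mid N_i}E_i$. An \emph{exit} of $T$ is a point where $T$ meets another component of the total transform. The number of exits is denoted by $e(T)$.
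\end{defn}

Reducing the first relation of~\eqref{eq:rel} modulo $n$, we see that
\begin{equation}\label{eq:two}
\text{a curve of $T$ which carries an exit carries at least two.}
\end{equation}
The total transform is connected, so $e(T)\geq2$. Let $M_f(\zeta)$ be the multiplicity of $\zeta$ as an eigenvalue on $H^1$ of the Milnor fiber at $0$. If $\zeta$ has order $n$, it is not an eigenvalue on $H^0$, and A'Campo's formula~\cite{AC} expresses $M_f(\zeta)$ as the sum of $v-2$ over the exceptional curves with $n\mid N_i$. Clusters are trees, hence
\begin{equation}\label{eq:acampo}
M_f(\zeta)=\sum_{T\ n\text{-cluster}}\bigl(e(T)-2\bigr),
\end{equation}
and no term is negative.

\subsection{Null curves}

Let $f$ be reduced and singular, and take a good resolution. Given $s_0\in\QQ$, call $\alpha_i=\nu_i+N_is_0$ the \emph{weight} of $E_i$, and say that $E_i$ is \emph{null} if $\alpha_i=0$. If $s_0$ has denominator $n>1$, the $n$-clusters are formed by the curves of integral weight.

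We need two inequalities. The first one is $\nu_i\leq N_i$, and it follows by induction. Indeed, a blow-up at a point of multiplicity $h\geq2$ of the reduced total transform creates a curve with $N-\nu=h-2+\sum(N_i-\nu_i)$, the sum being over the exceptional curves through that point. The second one is Loeser's~\cite[Proposition II.3.1]{Lo}: \emph{in the minimal resolution, the neighbors of a null rupture curve have weights $<1$}. It remains true in a good resolution, since blowing up $E_i\cap E_j$ creates a curve of weight $\alpha_i+\alpha_j$.

\begin{lemma}\label{lem:null}
With this notation, the following holds.
\begin{enumerate}[label=\rm(\arabic*)]
\item\label{null1} If a rupture curve is null, then $-1<s_0<0$, this curve carries an exit, and its cluster has at least three exits. In particular $M_f(\exp(2\pi is_0))>0$.
\item\label{null2} Assume that no rupture curve is null, and that $s_0\neq-1$ or $f$ is irreducible. Then no two null curves meet, and the functions $(s+1)Z(f,s)$ and $Z^{(\ell)}(f,s)$, $\ell>1$, are regular at $s_0$.
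\end{enumerate}
\end{lemma}

\begin{proof}
For a null exceptional curve, \eqref{eq:rel} reads $\sum(1-\alpha_j)=2$. Thus $\alpha_1=-1$ if $v=1$, and $\alpha_1=-\alpha_2$ if $v=2$. If $v\geq3$, Loeser's inequality shows that all $\alpha_j$ lie in $(-1,1)$ and that at most one is $0$. Consequently, a maximal connected set of two or more null curves is a chain, and each of its ends is a rupture curve or a branch of the strict transform.

In~\ref{null1} some weight is not an integer. Hence $s_0=-\nu_0/N_0$ lies in $(-1,0)$ and no branch is null. Either the given curve carries at least three exits, or it is an end of a null chain whose two ends carry at least two exits each. Now apply~\eqref{eq:acampo}.

In~\ref{null2} there is no null chain. A null branch gives at most a simple pole at $-1$, and only for $\ell=1$. Let $E_0$ be a null exceptional curve with $\ell\mid N_0$. By~\eqref{eq:rel}, the terms of $Z^{(\ell)}$ involving $E_0$ add up to $\kappa/a_1$ if $v=1$, and to $0$ or $\kappa/(a_1a_2)$ if $v=2$. These functions are regular at $s_0$.
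\end{proof}

\section{A formula for generalized suspensions}\label{sec:formula}

\begin{prop}\label{prop:formula}
Let $f$ and $\omega$ be as in {\rm\S\ref{sec:settings}}, in any dimension. For integers $m\geq0$ and $k,\nu_z\geq1$, put
\[
G=z^m(z^k+f),\qquad\omega'=z^{\nu_z-1}\omega\wedge dz,\qquad r=\frac{(m+k)s+\nu_z}{k}.
\]
Then, for every root of unity $\lambda$,
\begin{equation}\label{eq:formula}
\begin{split}
Z^{\gen\lambda}(G,\omega',s)={}&[\lambda^m=1]\frac{Z^{\gen\lambda}(f,\omega,r)}{ms+\nu_z}+[\lambda^{m+k}=1]\frac{Z(f,\omega,0)-Z(f,\omega,r)}{kr}\\
&-\frac1k\Bigl(1-\frac{[\lambda=1]}{s+1}\Bigr)\sum_{\zeta^k=\xi^k=\lambda^{m+k}}Z^{\gen{\zeta,\xi}}(f,\omega,r).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Pull back by $\pi\times\mathrm{id}_\CC$. The left-hand side is the integral, with respect to the Euler characteristic, of the local zeta functions at the points of $\pi^{-1}(0)\times\{0\}$. At a point of $E_I^\circ$, the function is $z^m(z^k+\prod_{i\in I}x_i^{N_i})$ in suitable coordinates, and the form has the divisor of $z^{\nu_z-1}\prod_{i\in I}x_i^{\nu_i-1}$. The remaining coordinates play no role. Put
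\[
n=\gcd_{i\in I}N_i,\qquad e=\gcd(n,k),\qquad P(r)=\prod_{i\in I}(\nu_i+N_ir)^{-1}.
\]
Cut the orthant $\RR_{\geq0}^I\times\RR_{\geq0}$, with coordinates $(b,c)$, along the wall $kc=\sum N_ib_i$, and refine to a regular fan. This gives a toric resolution, in which the divisor of a primitive vector $(b,c)$ has numerical data
\[
N=mc+\min\Bigl(kc,\sum N_ib_i\Bigr),\qquad\nu=\nu_zc+\sum\nu_ib_i.
\]
The strict transform of the binomial meets only the orbits of cones in the wall, each one along $e$ translates of a subtorus of codimension one. So only two kinds of cones give strata of nonzero Euler characteristic over the point. A maximal cone gives a point. A maximal cone of the wall gives a copy of $\CC^*$, with $e$ points on the strict transform.

For such a cone and $s>0$, the product of the $(\nu+Ns)^{-1}$ over its rays is the integral of $\exp(-\nu-Ns)$ over the cone, for the measure normalized by its lattice. The cone is counted in $Z^{\gen\lambda}$ exactly when $\lambda^N=1$ on that lattice. We may therefore add up the cones of each region by integrating over the region:
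\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{region}&\text{integral}&\text{condition}\\\hline
kc\geq\sum N_ib_i&P(r)/(ms+\nu_z)&\lambda^m=\lambda^n=1\\
kc\leq\sum N_ib_i&(P(0)-P(r))/(kr)&\lambda^{m+k}=1\\
kc=\sum N_ib_i&eP(r)/k&\lambda^{(m+k)n/e}=1
\end{array}
\]
For the last row, note that the lattice of the wall projects onto a sublattice of index $k/e$ in $\ZZ^I$, and that $c$ maps it onto $(n/e)\ZZ$. This row has to be multiplied by $-e+[\lambda=1]\,e/(s+1)$. Finally, $e^2[\lambda^{(m+k)n/e}=1]$ is the number of pairs $(\zeta,\xi)$ with $\zeta^n=\xi^n=1$ and $\zeta^k=\xi^k=\lambda^{m+k}$. Summing over $I$ gives~\eqref{eq:formula}.
\end{proof}

\section{Holomorphy for suspensions of curves}\label{sec:susp}

In this section $f\in\CC\{x,y\}$ is nonzero and vanishes at $0$, but it need not be reduced, and $\omega$ is standard. If $f$ is singular, that is, of multiplicity at least $2$, then $\EE_f\neq\emptyset$. The first part of the next lemma is Veys' theorem~\cite{V93}.

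\begin{lemma}\label{lem:curves}
Let $n>1$.
\begin{enumerate}[label=\rm(\arabic*)]
\item\label{cur1} If no element of $\EE_f$ has order divisible by $n$, then $Z^{(n)}(f,s)=0$.
\item\label{cur2} If $n$ is odd, and every element of $\EE_f$ of order divisible by $n$ has order $\equiv2\bmod4$, then $Z^{(n)}(f,s)+Z^{(2n)}(f,s)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work on the minimal resolution. Suppose that $n'>1$ is not the order of an element of $\EE_f$. At a general point of a branch with $N_i=N$, all $N$-th roots of unity other than $1$ are eigenvalues. So the $n'$-clusters are defined. By~\eqref{eq:acampo} and~\eqref{eq:two}, each has exactly two exits, lying on the same curve.

This applies to $n$. Let $T$ be an $n$-cluster, with its exits on $E_0$. It applies also to the multiple $n'$ of $n$ given by $n'=N_0/2$ in case~\ref{cur2} when $N_0\equiv2\bmod4$, and by $n'=N_0$ otherwise. The $n'$-cluster of $E_0$ lies in $T$ and has no exits besides those of $T$, so it equals $T$. Thus $n'$ divides all multiplicities in $T$.

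Order the blow-ups so that the chain of infinitely near points leading to $E_0$ comes first. The curves created up to that stage have strictly increasing multiplicities. Any later curve lies over a point of the strict transform at that stage, so in the dual graph it is joined to a branch by a path avoiding $E_0$. No curve of $T$ has such a path. Hence the curves of $T$ other than $E_0$ have distinct multiplicities, smaller than $N_0$ and divisible by $n'$.

There are two possibilities. If $T=E_0$, it contributes nothing, since $\chi(E_0^\circ)=0$. Otherwise we are in case~\ref{cur2} and $T=E_0\cup E_1$, where $E_1$ has valence $1$ and odd multiplicity $N_0/2$. Then~\eqref{eq:rel} gives $E_1^2=-2$ and $a_0+1=2a_1$. The contribution of $T$ to $Z^{(n)}+Z^{(2n)}$ is
\[
-\frac2{a_0}+\frac1{a_1}+\frac1{a_0a_1}=0.\qedhere
\]
\end{proof}

We denote Euler's function by $\varphi$.

\begin{cor}\label{cor:eta}
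Let $f$ be singular and $\ell>1$. If $Z^{(\ell)}(G,\omega',s)\neq0$, then for some $\theta\in\EE_f$ the equation $\eta^{m+k}=\theta^k$ has at least $\varphi(m+k)$ solutions $\eta$ whose order is divisible by both $\ell$ and $m+k$.
\end{cor}

\begin{proof}
Let $\lambda$ have order $\ell$. Some term of~\eqref{eq:formula} is nonzero. In each case there are $\theta\in\EE_f$ and $\zeta\in\gen\theta$ with $\zeta^k=\lambda^{m+k}$. For the second term take $\zeta=1$; for the first (with $\zeta=\lambda$) and the third use Lemma~\ref{lem:curves}\ref{cur1}. So $\lambda$ belongs to the cyclic group $\{\eta\mid\eta^{m+k}\in\gen{\theta^k}\}$, of order $(m+k)n$, where $n=\ord\theta^k$. The number of its generators lying over the generator $\theta^k$ of $\gen{\theta^k}$ is $\varphi((m+k)n)/\varphi(n)\geq\varphi(m+k)$.
\end{proof}

\begin{theorem}\label{thm:susp}
Let $F=z^k+f(x,y)$ and $\ell>1$. If no element of $\EE_F$ has order divisible by $\ell$, then $Z^{(\ell)}(F,s)=0$.
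\end{theorem}

\begin{proof}
We may assume that $k\geq2$ and that $f$ is singular, as otherwise $F$ is smooth. By the Thom--Sebastiani theorem~\cite{ST,Sak}, $\EE_F$ consists of the $\eta$ such that $\eta^k=\theta^k$ and $\eta\neq\theta$ for some $\theta\in\EE_f$. If $k>2$, then $\varphi(k)\geq2$, and Corollary~\ref{cor:eta} with $m=0$, $\nu_z=1$ gives the result.

Let $k=2$, so that $\EE_F=-\EE_f$. If $\ell\not\equiv2\bmod4$, divisibility of the order by $\ell$ is not affected by a change of sign. Then all terms of~\eqref{eq:formula} vanish by Lemma~\ref{lem:curves}\ref{cur1}.

If $\ell=2n$ with $n$ odd, the hypothesis says that the elements of $\EE_f$ of order divisible by $n$ have order $\equiv2\bmod4$. For $n>1$, formula~\eqref{eq:formula} and Lemma~\ref{lem:curves}\ref{cur2} give
\[
Z^{(2n)}(F,s)=-\tfrac12\bigl(Z^{(n)}(f,r)+Z^{(2n)}(f,r)\bigr)=0.
\]

For $n=1$, let $h$ be the monodromy of $f$ on the reduced cohomology of the Milnor fiber at $0$, and let $\Lambda$ denote the alternating trace. The eigenvalues of $-h$ have odd order, so squaring acts on them as a Galois automorphism. Hence $\Lambda(h^2)=\Lambda(-h)=-\Lambda(h)$. By~\cite{AC}, the Lefschetz number $1+\Lambda(h^j)$ vanishes when $j>0$ is smaller than the multiplicity of $f$. So $f$ has multiplicity $2$, and in suitable coordinates $f=y^2$ or $f=y^2+x^j$. In the first case $F$ is reduced with normal crossings, and $Z^{(2)}(F,s)=0$. In the second case $j>2$, because $1\notin\EE_f$, and $F=x^j+(y^2+z^2)$ has already been treated.
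\end{proof}

\section{Zeta functions and eigenvalues of Lê-Yomdin surfaces}\label{sec:lys}

Let $F$ be a $k$-LYS surface of multiplicity $m$. Put $U=\PP^2\setminus C$ and $C^\circ=C\setminus\sing C$, and let $f_q$ be a local equation of $C$ at $q\in\sing C$. Blow up the origin. In local coordinates along the exceptional plane $\{z=0\}$, and up to units, the standard form becomes $\omega'=z^2\,dx\wedge dy\wedge dz$. The function $F$ becomes $z^m$ on $U$, $z^mx$ on $C^\circ$, and $G_q=z^m(z^k+f_q)$ at $q$. Therefore
\begin{equation}\label{eq:lys}
Z^{(\ell)}(F,s)=\frac{[\ell\mid m]\,\chi(U)}{ms+3}+\frac{[\ell=1]\,\chi(C^\circ)}{(ms+3)(s+1)}+\sum_qZ^{(\ell)}(G_q,\omega',s).
\end{equation}
The last terms are given by~\eqref{eq:formula} with $\nu_z=3$. From now on $r=((m+k)s+3)/k$, so that
\begin{equation}\label{eq:rs}
r-s=\frac{ms+3}{k}=\frac{mr+3}{m+k}.
\end{equation}

Put $M(\zeta)=\sum_qM_{f_q}(\zeta)$. By~\cite[\S3.2]{GLM}, the characteristic polynomial of the monodromy of $F$ at $0$ is
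\[
\frac{(\tau^m-1)^{\chi(U)}}{\tau-1}\prod_\zeta(\tau^{m+k}-\zeta^k)^{M(\zeta)}.
\]
The multiplicity of $\lambda\neq1$ as a root is thus
\begin{equation}\label{eq:mult}
M_F(\lambda)=[\lambda^m=1]\,\chi(U)+\sum_{\zeta^k=\lambda^{m+k}}M(\zeta).
\end{equation}
Applied to the superisolated germ $F_m+L^{m+1}$, with $L$ a general linear form, this gives
\begin{equation}\label{eq:ineq}
\chi(U)+M(\lambda)\geq0\qquad\text{if }\lambda^m=1\neq\lambda.
\end{equation}

\section{The monodromy conjecture for Lê-Yomdin surfaces}\label{sec:mon}

\begin{theorem}\label{thm:mon}
Let $F$ be a $k$-LYS surface and $s_0$ a pole of $Z(F,s)$. Then $\exp(2\pi is_0)$ is an eigenvalue of the monodromy on the cohomology of the Milnor fiber of $F$ at $0$.
\end{theorem}

\subsection{Reduction to the tangent cone}

Let $\pi:X\to\PP^2$ be a \emph{good resolution} of $C$, meaning that it is good over each singular point and an isomorphism elsewhere. The divisor $D=\pi^{-1}(C)=\bigcup E_i$ is connected and has simple normal crossings, and $X\setminus D=U$. Put
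\[
\Phi(s)=\sum_I\frac{\chi(E_I^\circ)}{\prod_{i\in I}(\nu_i+N_is)}=\chi(U)+\frac{\chi(C^\circ)}{s+1}+\sum_qZ(f_q,s).
\]
The following statement is proved in \S\ref{ssec:key}.

\begin{prop}\label{prop:key}
Let $s_0=-3/m$ and $\lambda=\exp(2\pi is_0)$. Assume that $\lambda\neq1$ and $\chi(U)+M(\lambda)=0$. Then no rupture curve is null for $s_0$, and $\Phi(s_0)=0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
Put $\lambda=\exp(2\pi is_0)$. Since $1$ is an eigenvalue on $H^0$, we assume $\lambda\neq1$; in particular $s_0\neq-1$. By~\eqref{eq:lys} and~\eqref{eq:formula},
\begin{equation}\label{eq:ZF}
\begin{split}
Z(F,s)={}&\frac1{ms+3}\Bigl(\chi(U)+\frac{\chi(C^\circ)}{s+1}+\sum_qZ(f_q,r)\Bigr)\\
&+\sum_q\Bigl(\frac{1-Z(f_q,r)}{kr}-\frac{s}{k(s+1)}\sum_{\zeta^k=\xi^k=1}Z^{\gen{\zeta,\xi}}(f_q,r)\Bigr).
\end{split}
\end{equation}

Suppose that $s_0\neq-3/m$. The quotient $(1-Z(f_q,r))/r$ is regular at $r=0$, and the total coefficient of $Z(f_q,r)$ in~\eqref{eq:ZF} is
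\[
\frac1k\Bigl(\frac1{r-s}-\frac1r-\frac s{s+1}\Bigr)=(r+1)\frac{s(s-r+1)}{kr(r-s)(s+1)}.
\]
So $r_0=r(s_0)$ is a pole of some $(r+1)Z(f_q,r)$ or of some $Z^{(\ell)}(f_q,r)$, $\ell>1$. Put $\zeta=\exp(2\pi ir_0)$. By Lemma~\ref{lem:null}, either $-1<r_0<0$ and $M(\zeta)>0$, or $r_0=-1$ and $f_q$ is reducible. In the latter case $M(\zeta)>0$ as well, because $M_{f_q}(1)$ is the number of branches minus one. We have $\zeta^k=\lambda^{m+k}$. Since $m+k\geq3$, \eqref{eq:rs} gives $0<|r_0-s_0|<1$, so $\zeta\neq\lambda$. Then~\eqref{eq:mult} and~\eqref{eq:ineq} yield
\[
M_F(\lambda)\geq[\lambda^m=1]\bigl(\chi(U)+M(\lambda)\bigr)+M(\zeta)>0.
\]

Suppose now that $s_0=-3/m$, so that $r(s_0)=s_0$. If $M_F(\lambda)=0$, then $\chi(U)+M(\lambda)=0$ by~\eqref{eq:mult} and~\eqref{eq:ineq}. By Proposition~\ref{prop:key} and Lemma~\ref{lem:null}\ref{null2}, all the $Z^{(\ell)}(f_q,r)$ are regular at $s_0$. Hence~\eqref{eq:ZF} has at most a simple pole there, with residue $\Phi(s_0)/m=0$. This is a contradiction.
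\end{proof}

\subsection{Rulings}

A \emph{ruling} is a morphism $\psi:X\to\PP^1$ with general fiber $R\cong\PP^1$. Recall that a ruling has a section, and that its reduced fibers $X_b$ are normal crossings trees of smooth rational curves. A curve is \emph{vertical} if it lies in a fiber, and \emph{horizontal} otherwise.

We use the Suzuki--Zaidenberg formula~\cite{Su,Za}; see also~\cite{Gu}. \emph{Let $V\to B$ be a surjective morphism from a smooth affine surface to a smooth curve, with irreducible general fiber $S$ and reduced fibers $V_b$. Then
\begin{equation}\label{eq:suzuki}
\chi(V)=\chi(B)\chi(S)+\sum_{b\in B}\bigl(\chi(V_b)-\chi(S)\bigr),\qquad\chi(V_b)\geq\chi(S).
\end{equation}
If $\chi(V_b)=\chi(S)$, then either the morphism is a topological fiber bundle near $b$, or $S$ is $\CC$ or $\CC^*$ and $V_b\cong S$.}

\begin{lemma}\label{lem:ruling}
If $\chi(U)\leq0$, some good resolution of $C$ has a ruling $\psi$ of one of the following kinds.
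\begin{enumerate}[label=\rm(\alph*)]
\item\label{rulA} $R\cdot D=1$.
\item\label{rulB} $R\cdot D=2$, $\chi(U)=0$, each $X_b\cap U$ is empty or isomorphic to $\CC^*$, and some horizontal component of $D$ is a rupture curve or a component of the strict transform of $C$.
\end{enumerate}
\end{lemma}

The proof is postponed to \S\ref{ssec:ruling}. Note that every fiber of a morphism from $X$ onto a curve contains a non-exceptional curve, because the exceptional locus is negative definite.

\subsection{Proof of Proposition~\ref{prop:key}}\label{ssec:key}

We have $\chi(U)=-M(\lambda)\leq0$, so we may take $X$ and $\psi$ as in Lemma~\ref{lem:ruling}. Weights and clusters refer to $s_0$. The components of $C$ have the non-integral weight $1+s_0$. Since $K_{\PP^2}\equiv s_0C$,
\begin{equation}\label{eq:K}
K_X\equiv\sum(\alpha_i-1)E_i.
\end{equation}
Intersect with $R$. In case~\ref{rulA}, the horizontal component $H$ has weight $-1$. In case~\ref{rulB}, either there are two horizontal components $H_1,H_2$ of opposite weights, or there is only one and it is null.

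\medskip\noindent\emph{Step 1. Null curves are vertical and have valence at most $2$.}

In case~\ref{rulB} we have $M(\lambda)=0$, so no rupture curve is null, by Lemma~\ref{lem:null}\ref{null1}. Hence some horizontal component is not null. Thus there are two sections $H_1,H_2$, of opposite nonzero weights. After blowing up their common points we assume that they are disjoint.

In case~\ref{rulA}, let $T_0$ be the cluster of $H$, and let $h$ be the number of fibers contained in $D$. Each of these fibers is connected, meets $H$ and contains a component of $C$. So it contains an exit of $T_0$, and $e(T_0)\geq h$. By~\eqref{eq:suzuki}, $\chi(U)\geq2-h$. With~\eqref{eq:acampo} we obtain
\[
0=\chi(U)+M(\lambda)\geq\bigl(e(T_0)-h\bigr)+\sum_{T\neq T_0}\bigl(e(T)-2\bigr).
\]
No term on the right is negative, so all vanish. Hence each $T\neq T_0$ has two exits, while $T_0$ has one exit in each fiber contained in $D$ and no others. By~\eqref{eq:two}, no vertical curve of $T_0$ carries an exit. As $H$ is not null, Lemma~\ref{lem:null}\ref{null1} shows again that no rupture curve is null. Moreover, since $D$ is connected, a component of $D$ lying in a fiber without exits of $T_0$ belongs to $T_0$. Therefore
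\begin{equation}\label{eq:integral}
\text{in case~\ref{rulA}, if $X_b\not\subset D$, the components of $D$ in $X_b$ have integral weights.}
\end{equation}
In both cases no two null curves meet, by Lemma~\ref{lem:null}\ref{null2}.

\medskip\noindent\emph{Step 2. A perturbed sum vanishes on each fiber.}

Fix $b\in\PP^1$, and let $D_b$ be the union of $X_b$ and the horizontal components of $D$. It is a normal crossings tree, and from now on neighbors and strata are taken in $D_b$. To the components of $X_b$ which are not in $D$ we assign $N_i=0$ and $\nu_i=\alpha_i=1$. For nonzero numbers $w=(w_i)$ indexed by the components of $D_b$, put
\[
W_b(w)=\sum_I\frac{\chi(E_I^\circ\cap X_b)}{\prod_{i\in I}w_i}.
\]
Computing Euler characteristics along $\psi$, we see that $\Phi(s_0+\epsilon)$ is a finite integral combination of the functions $W_b(\alpha+\epsilon N)$. It suffices to show that each of them tends to $0$ with $\epsilon$. We first use another perturbation. Let $\beta_i$ be the multiplicity of $E_i$ in $\psi^*(b)$, which is $0$ for the sections. We claim that
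\begin{equation}\label{eq:perturbed}
W_b(\alpha+\epsilon\beta)=0\qquad\text{for small }\epsilon\neq0.
\end{equation}

If $X_b$ is reducible, its $(-1)$-curves have total multiplicity at least $2$, as $K_X\cdot R=-2$. A section meets only one component, of multiplicity $1$. So some $(-1)$-curve $E_0\subset X_b$ meets at most one of the sections. It has at most two neighbors. Indeed, if $\beta_0=1$, it meets only one other component of $X_b$. If $\beta_0>1$, it meets no section, and the fiber still has normal crossings after contracting it. Contract $E_0$ and repeat. In this way $D_b$ is obtained from a smooth fiber with one section, or with two disjoint sections, by blowing up points of the fiber.

Put $w=\alpha+\epsilon\beta$. Relation~\eqref{eq:K} descends to the contracted surfaces. Together with adjunction and $\psi^*(b)\cdot E_0=0$, it shows that $w_0=w_i+w_j$ if $E_0$ comes from the double point $E_i\cap E_j$, and $w_0=w_i+1$ if it comes from a point lying only on $E_i$. Neither blow-up changes $W_b(w)$, by the identity
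\[
\frac1{w_iw_j}=\frac1{w_i+w_j}\Bigl(\frac1{w_i}+\frac1{w_j}\Bigr)
\]
and its special case $w_j=1$. For a smooth fiber, $W_b(w)$ has the factor $1+1/\alpha_H=0$ in case~\ref{rulA}, and $1/\alpha_{H_1}+1/\alpha_{H_2}=0$ in case~\ref{rulB}. This proves~\eqref{eq:perturbed}.

\medskip\noindent\emph{Step 3. The neighbors of a null curve $E_0\subset X_b$ have weights $(a,-a)$ with $a\neq0$, or $(-1,1,\dots,1)$.}

By adjunction $\sum(1-\alpha_j)=2$, the sum being over the neighbors. If they all lie in $D$, the claim follows from Step 1. Assume that $E_0$ meets a component $A\not\subset D$ of $X_b$. It is enough to show that all $\alpha_j$ are $\pm1$.

In case~\ref{rulA} the weights of $D_b$ are integers, by~\eqref{eq:integral}. Adjacent weights are coprime: this holds for the smooth fiber because $\alpha_H=-1$, and it is preserved by both kinds of blow-up. Hence the neighbors of $E_0$ have weights $\pm1$.

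In case~\ref{rulB}, $X_b\cap U\cong\CC^*$. So $A$ is the only component of $X_b$ outside $D$, and removing it splits the tree $D_b$ into two parts. Each part contains a section, since $D$ is connected. Thus $A$ and $E_0$ lie on the chain joining $H_1$ to $H_2$. In the sequence of blow-ups of Step 2, this chain grows only when one of its double points is blown up. When $E_0$ first appears, it therefore has just two neighbors, both on the chain, and their weights are opposite. Since $\alpha_0=0$, later blow-ups preserve the weights of its two neighbors on the chain, and any other neighbor they create has weight $1$. One of the two is $A$, so their weights are $1$ and $-1$.

\medskip\noindent\emph{Step 4. The two perturbations have the same limit.}

Let $\gamma$ be $N$ or $\beta$. The terms of $W_b(\alpha+\epsilon\gamma)$ which involve no null curve are continuous at $\epsilon=0$, with a value independent of $\gamma$. Those involving a given null curve $E_0$ add up to
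\[
\frac1{\epsilon\gamma_0}\Bigl(2+\sum_j\Bigl(\frac1{\alpha_j+\epsilon\gamma_j}-1\Bigr)\Bigr).
\]
By Step 3 the outer bracket vanishes at $\epsilon=0$, and all $\alpha_j^2$ have the same value $a^2\neq0$. As $E_0$ is both exceptional and vertical, for either choice of $\gamma$ we have $\gamma_0>0$ and $\sum_j\gamma_j=-\gamma_0E_0^2$. The limit is therefore
\[
-\frac1{\gamma_0}\sum_j\frac{\gamma_j}{\alpha_j^2}=\frac{E_0^2}{a^2},
\]
which does not depend on $\gamma$. By~\eqref{eq:perturbed}, $W_b(\alpha+\epsilon N)$ tends to $0$. \qed

\subsection{Proof of Lemma~\ref{lem:ruling}}\label{ssec:ruling}

Let $p$ be the number of components of $C$. Comparing the Betti numbers of $X$ and $D$ gives
\begin{equation}\label{eq:chi}
\chi(U)=2-p+b_1(D),
\end{equation}
so $p\geq2$. Let $g_1,g_2$ be equations of two components, and take coprime $c_1,c_2>0$ such that $\phi=g_1^{c_1}/g_2^{c_2}$ has degree $0$. The function $\phi$ is a unit on $U$, so near $D$ it is a Laurent monomial times a unit. After blowing up double points of $D$ it becomes a morphism $X\to\PP^1$. Its fibers over $0$ and $\infty$ lie in $D$, and each contains only one non-exceptional curve. So the finite part of its Stein factorization is a map $\PP^1\to\PP^1$ with a single zero and a single pole. Since $\phi$ is not a proper power, this map has degree $1$, and $\phi$ has connected fibers.

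Let $S$ be the general fiber of $\phi|_U$, and $B=\phi(U)\subset\CC^*$. There are three cases.

\medskip\noindent\emph{Case $S\cong\CC$.} Then $\psi=\phi$ satisfies~\ref{rulA}.

\medskip\noindent\emph{Case $S\cong\CC^*$.} Take $\psi=\phi$. By~\eqref{eq:suzuki}, $\chi(U)=0$ and all reduced fibers of $U\to B$ are isomorphic to $\CC^*$. Assume that~\ref{rulB} fails, so that the horizontal components of $D$ are exceptional of valence at most $2$. They then meet the rest of $D$ only in $X_0$ and $X_\infty$. By connectedness, $D$ consists of them and of these two fibers. Hence $p=2$, and $b_1(D)=0$ by~\eqref{eq:chi}. Two horizontal components would create a cycle, so there is only one, and $R\cdot E_i\in\{0,2\}$ for every exceptional $E_i$. For a line $L$, the equality
\[
-2=R\cdot K_X=-3R\cdot\pi^*L+\sum(\nu_i-1)R\cdot E_i
\]
shows that $R\cdot\pi^*L$ is even too. Then $R$ has even intersection with every divisor on $X$, which is impossible because $\psi$ has a section.

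\medskip\noindent\emph{Case $\chi(S)<0$.} By~\eqref{eq:suzuki}, $\chi(U)=0$, $B=\CC^*$, and $\phi|_U$ is a topological fiber bundle. We first show that
\begin{equation}\label{eq:product}
U\cong(S\times\CC^*)/\Gamma,\qquad\phi=t^n,
\end{equation}
where $\Gamma$ is the group of $n$-th roots of unity, acting faithfully on $S$ and by multiplication on the coordinate $t$ of $\CC^*$.

Outside finitely many points of $\CC^*$, the pair $(X,D)$ is a smooth family of pointed curves. Pull it back by $\exp:\CC\to\CC^*$. A topological trivialization over $\CC$ makes it a marked family over the complement $\Omega$ of a discrete set. The Teichmüller space of $S$ is a fine moduli space for such families, and it is a bounded domain or a point~\cite{Na}. The classifying map of $\Omega$ is constant, by the theorems of Riemann and Liouville, so the family is $S\times\Omega$. The deck transformation acts on $S$ by an automorphism, whose order $n$ is finite. Let $\tilde U\to\CC^*$ be the pull-back of $U$ by $t\mapsto t^n$. We get a $\Gamma$-equivariant isomorphism $(g,t)$ from $\tilde U$ to $S\times\CC^*$, away from finitely many fibers. It is algebraic, because the scheme of isomorphisms between two families of pointed hyperbolic curves is finite over the base.

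Let $\tilde U_b$ be one of the remaining fibers. It is homeomorphic to $S$, hence irreducible. As a rational map to the completion of $S$, $g$ is defined outside a finite set. Choose a compact graph in $\tilde U_b$ which avoids this set and is a deformation retract, and move it to a nearby fiber. If $g$ were constant on $\tilde U_b$, it would send the moved graph into a small disc or punctured disc of $S$. Then $\pi_1(S)$ would be cyclic, contrary to $\chi(S)<0$. So $(g,t)$ is an isomorphism in codimension one. Both surfaces are smooth and affine, so it is an isomorphism, and~\eqref{eq:product} follows.

Now let $\psi:U\to S/\Gamma$ be the other projection. The curve $S/\Gamma$ is rational because $U$ is, and we view it in $\PP^1$. All reduced fibers of $\psi$ are isomorphic to $\CC^*$. Let $X'\to X$ be the minimal resolution of the indeterminacy of $\psi$, and $D'$ the preimage of $D$. The function $\phi$ is $0$ at one end of a general fiber and $\infty$ at the other, so the horizontal part of $D'$ consists of two sections.

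Call a point of $\PP^1$ special if it lies outside $S/\Gamma$ or is a branch point of $S\to S/\Gamma$. There are at least three special points, since otherwise $S$ would contain a copy of $\CC^*$. Over a special point the fiber of $U$ is empty or multiple, so each section meets a vertical component of $D'$ there. Both sections thus have valence at least $3$. The last exceptional curve of $X'\to X$ would be horizontal of valence at most $2$. Hence $X'=X$, and $\psi$ satisfies~\ref{rulB}. \qed

\section{The holomorphy conjecture for Lê-Yomdin surfaces}\label{sec:hol}

\begin{theorem}\label{thm:hol}
Let $F$ be a $k$-LYS surface and $\ell>1$. If $Z^{(\ell)}(F,s)\neq0$, then $\ell$ divides the order of an element of $\EE_F$.
\end{theorem}

\begin{proof}
Some term of~\eqref{eq:lys} is nonzero. If it is $Z^{(\ell)}(G_q,\omega',s)$, take $\theta$ and $\eta$ as in Corollary~\ref{cor:eta}. The order of $\eta$ is divisible by $\ell$ and by $m+k$. So $\eta^m\neq1$, and $M_F(\eta)\geq M(\theta)>0$ by~\eqref{eq:mult}.

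Otherwise $\ell\mid m$ and $\chi(U)\neq0$. Let $\lambda$ have order $\ell$. If $\chi(U)>0$, then $M_F(\lambda)>0$. If $\chi(U)<0$, then $M(\lambda)>0$ by~\eqref{eq:ineq}. The cyclic group $\{\eta\mid\eta^{m+k}\in\gen{\lambda^k}\}$ contains $\lambda$ and has a generator $\eta$ with $\eta^{m+k}=\lambda^k$. As before, $\ell$ and $m+k$ divide the order of $\eta$, and $M_F(\eta)\geq M(\lambda)>0$.
\end{proof}

\section{Comparison with earlier proofs}\label{sec:comp}

\subsection{Formulas for suspensions}

Proposition~\ref{prop:formula} is a reformulation of the topological formulas of~\cite[\S5]{AGGL}. For instance, when $\lambda=1$, the number of pairs $(\zeta,\xi)$ generating the group of order $e\mid k$ is the Jordan totient $J_2(e)$ found there. The reduction to binomials, the three regions of the orthant and the stratification~\eqref{eq:lys} come from that paper, which credits Gusein-Zade for suggesting this route to Lê-Yomdin singularities. The toric computation follows the method of~\cite[\S5]{DL92}. Integrating over the regions avoids the motivic series, and indexing by roots of unity replaces the arithmetic lemmas of~\cite[\S\S4, 5, 9]{AGGL}.

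\subsection{Curves and the holomorphy conjecture}

Lemmas~\ref{lem:null} and~\ref{lem:curves}\ref{cur1} are known, and so is the idea of counting on connected sets of curves with $n\mid N_i$; see~\cite{Lo,Ro,V93,V95}. Their proofs are included because the count of exits is used again later. The case $k>2$ of Theorem~\ref{thm:susp} is due to Denef and Veys~\cite{DV}. The cancellation in Lemma~\ref{lem:curves}\ref{cur2} was discovered in~\cite[\S6]{AGGL}; here the shape of the clusters is found by comparing $n$ with $n'$. For $\ell=2$, the Lefschetz numbers replace the analysis of Puiseux pairs made there.

\subsection{The pole $-3/m$}

The closest earlier work is~\cite[\S2]{ACLM} and~\cite{V06}. The idea of computing the residue on a ruled surface comes from these papers, as does the observation that a null curve whose neighbors have weights other than $\pm1$ obstructs invariance under blow-ups. Veys~\cite{V06} deduces from his structure theorem that the residue vanishes when $\chi(U)\leq0$ and no curve is null. With null curves this can fail, see the examples in~\cite[\S8.6]{AGGL}, and in~\cite{ACLM,AGGL} the eigenvalue is then extracted from the classification of pencils. In Proposition~\ref{prop:key}, the equality $\chi(U)+M(\lambda)=0$ removes the obstruction directly, and it rules out multiple poles at the same time. For cones over curves with weighted homogeneous singularities, the stronger conjecture on Bernstein--Sato roots is treated in~\cite{BV,Sai}.

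Lemma~\ref{lem:ruling} is a variant, for plane curves, of results of Gurjar and Parameswaran~\cite{GP} and of Veys~\cite{V98}, and we do not claim the existence of the ruling as new. The use of Teichmüller space to obtain isotriviality follows Zaidenberg and Lin~\cite{ZL,Za}.

\end{document}
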